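\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\pd}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\ang}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Structured Prandtl flows in three dimensions]
{A short proof of well-posedness for the three-dimensional Prandtl equations with a special structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
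A short proof is given of the theorem of Liu, Wang and Yang on the local existence, uniqueness and linear stability of monotone three-dimensional Prandtl layers without secondary flow. In a logarithmic Crocco variable, the problem becomes a conservation law with non-degenerate normal diffusion and zero flux at the wall. The Lax--Milgram lemma solves its linearization without loss of derivatives. Existence then follows from the contraction principle, and the same linear result gives stability under three-dimensional perturbations. It is also shown that, in a non-convex domain, finitely many grazing segments must in general be excluded from the statement.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

When a fluid of small viscosity moves along a wall, its velocity passes from zero to that of the outer inviscid flow within a thin layer. The equations of this layer, due to Prandtl \cite{P}, have no tangential diffusion, while the normal velocity costs one tangential derivative. Some structure is therefore needed to solve them for data of finite smoothness. In two dimensions, Oleinik showed that monotonicity of the tangential velocity is enough, see \cite{OS}. In three dimensions, Liu, Wang and Yang \cite{LWY} obtained well-posedness when, in addition, the direction of the tangential velocity does not depend on the distance to the wall. The aim of this paper is to prove their theorem by a simpler method.

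Let $D\subset\R^2$ be a smooth bounded domain with outward normal $\vec n$. Given a function $k(x,y)$, put
\[
K=(1,k),\qquad X=\pd_x+k\pd_y,\qquad \gamma_-=\{(x,y)\in\pd D:\ K\cdot\vec n<0\}.
\]
With $\bu=(u,v)$, and with $\nabla$ and $\dv$ acting in $(x,y)$, the problem in $\{0<t\le T,\ (x,y)\in D,\ z>0\}$ is
\begin{equation}\label{pr}
\begin{cases}
\pd_t\bu+(\bu\cdot\nabla+w\pd_z)\bu-\pd_z^2\bu=-\nabla p,\qquad \dv\bu+\pd_zw=0,\\
(\bu,w)|_{z=0}=0,\qquad \lim_{z\to\infty}\bu=UK,\\
\bu|_{t=0}=u_0K,\qquad \bu|_{\gamma_-}=u_1K.
\end{cases}
\end{equation}
The structural conditions of \cite{LWY} are:
\begin{enumerate}
\item[(H1)] $k$ solves the Burgers equation $Xk=0$ in $D$, and $\overline{\gamma_-}\setminus\gamma_-$ is finite;
\item[(H2)] $U>0$, $U_t+UXU+p_x=0$ and $p_y=kp_x$ on $[0,T]\times\overline D$.
\end{enumerate}
The data vanish at $z=0$ and are monotone:
\begin{equation}\label{mono}
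0<C_0^{-1}(U-u_i)\le\pd_zu_i\le C_0(U-u_i),\qquad i=0,1.
\end{equation}

By (H1), the maximal integral curves of $X$ in $D$ are straight segments. We call them \emph{chords}. Each chord starts on $\overline{\gamma_-}$, which is a finite union of disjoint closed arcs (Lemma \ref{geom}). A chord is \emph{grazing} if it starts at an endpoint of one of these arcs. There are finitely many such chords, and they are tangent to $\pd D$, so a convex domain has none. Let $D'$ be $D$ without its grazing chords, and let
\[
Q_T=(0,T]\times D'\times[0,\infty).
\]
A solution of \eqref{pr} in $Q_T$ is \emph{classical} if the functions $u,v,\pd_zu$, their images under $\pd_t,\pd_x,\pd_y,\pd_z,\pd_z^2$, and $\pd_zw$ are continuous and bounded there.

We write $\pd$ for any of the tangential derivatives $\pd_t,\pd_x,\pd_y$, and $\ang z=(1+z^2)^{1/2}$. As in \cite{AWXY,LWY}, perturbations are measured on $Q_{T_0}$ by
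\[
\|f\|_{\cA^n_l}=\sum_{2|\gamma|+i\le2n}\|\ang z^l\pd^\gamma\pd_z^if\|_{L^2},\qquad
\|f\|_{\cD^n_0}=\sum_{2|\gamma|+i\le2n}\|\pd^\gamma\pd_z^if\|_{L^\infty_z(L^2_{t,x,y})}.
\]

\begin{theorem}[Main result]\label{main}
Let $m\ge3$, and let {\rm(H1)--(H2)} hold with $k,U,p$ of class $C^{m+1}$. Suppose that the data satisfy \eqref{mono} and the smoothness and compatibility conditions of Assumption \ref{comp}. Then there is $T_0\in(0,T]$ with the following properties.
\begin{enumerate}
\item Problem \eqref{pr} has a unique classical solution in $Q_{T_0}$. It satisfies $v=ku$ and $0<C^{-1}(U-u)\le\pd_zu\le C(U-u)$.
\item Let $1\le n\le m-2$ and $l>1/2$. Take any smooth compatible perturbation of the initial and inflow data, not necessarily parallel to $K$, and let $M$ be its size (Assumption \ref{pert}). Then the linearized problem has a unique solution $(\dot u,\dot v,\dot w)$, and
\begin{equation}\label{stab}
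\|\dot u\|_{\cA^n_l}+\|\dot v\|_{\cA^n_l}+\|\dot w\|_{\cD^{n-1}_0}\le CM.
\end{equation}
\end{enumerate}
The hypotheses of \cite[Theorem 1.1]{LWY} imply the above ones with $m=3$.
\end{theorem}

\begin{remark}
Results of \cite{LWY} are quoted with the numbering of the 2014 preprint.

(1) The smoothness and compatibility hypotheses of \cite[Theorem 1.1]{LWY} are understood in the form in which they are specified and used there, namely \cite[Assumption 2.1]{LWY}, with regularity up to the boundary. We recall them in Section \ref{s-app}. Our uniqueness class involves no monotonicity, and it contains the class of \cite[Theorem 2.11]{LWY}.

(2) If there is no grazing chord, then $D'=D$ and we obtain the theorem as stated in \cite{LWY}. That statement does not mention grazing chords, but it is false in general unless they are removed. In Section \ref{s-ex} we give $C^\infty$ data, compatible to every order, whose solution jumps across such a chord at once. By uniqueness, whenever a classical solution exists over all of $D$, it is the one constructed here.

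(3) The left side of \eqref{stab} is that of \cite[Theorem 3.2]{LWY}, with $j=n+1$. That result takes $j\ge4$ and assumes additional regularity of the background flow. Here $n=1$ needs nothing beyond the hypotheses for existence, and every larger $n$ is reached for smoother data. We measure the smooth perturbation in a polynomially weighted $C^{n+3}$ norm, in place of $L^2$ norms with the weight $1/\pd_zu$.
\end{remark}

The proof in \cite{LWY} follows Oleinik's scheme. Each iterate is built by elliptic regularization in a four-dimensional domain, with Schauder estimates and Bernstein estimates up to fourth order. Barriers and further Bernstein estimates make the iteration converge, and stability is treated by separate energy estimates. We replace these steps by one linear statement, Proposition \ref{lin}. In the variable $s=-\log(1-u/U)$, the unknown $\theta=\pd z/\pd s$ solves a conservation law whose only nonlinear term is the flux $(1-\pd_s)(1/\theta)$. The variational estimate gains exactly the one $s$-derivative that this flux contains. Hence the contraction principle applies in a Banach algebra of functions that are $H^1$ in $s$ and $H^m$ in $(t,x,y)$.

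Existence and uniqueness are proved in Section \ref{s-exist}, and stability in Section \ref{s-stab}. Section \ref{s-con} contains the proof of the linear statement and the verification of the last sentence of Theorem \ref{main}. The example in Section \ref{s-ex} is not used in the proof.

We close the introduction with related work and the sources of our tools. The conservation form of the Crocco equation for the reciprocal of the shear was used for weak solutions in \cite{XZ,LWYweak}, and the behavior of the chords at the inflow boundary appears in \cite{LWYweak}. Energy estimates in Crocco variables occur in \cite{GN,GGW}. They also underlie the recent local theory of Jia, Lei and Yuan \cite{JLY} for the two-dimensional inflow problem with constant outer flow. That paper, like this one, expresses compatibility through an approximate solution and relates it to Whitney's theorem. Solving a linear evolution problem by a backward difference quotient and coercivity is a device from Lions and Magenes \cite[Chapter 3, \S1]{LM}. In the stability proof, the cross flow $\dot v-k\dot u$ comes from \cite{LWY} and the unknown $\pd_z(\dot u/\pd_zu)$ from \cite{AWXY}, see also \cite{MW}. Qin and Wang \cite{QW} applied the method of \cite{MW} to structured flows on the torus, where there is no inflow boundary. For ill-posedness without monotonicity or without the special structure, see \cite{GD} and \cite{LWYill}.

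\section{Local existence and uniqueness}\label{s-exist}

\subsection{A logarithmic Crocco transformation and the assumptions}

Put $\zeta=1-e^{-s}$ for $s\ge0$. Let $\theta(t,x,y,s)$ be a $C^1$ function, bounded between positive constants, with $\theta_{ss}$ continuous. It defines a monotone profile $u$ by
\begin{equation}\label{cro}
u=\zeta U\quad\text{at the height}\quad z=Z(t,x,y,s):=\int_0^s\theta\,ds'.
\end{equation}
Conversely, $s=-\log(1-u/U)$ and $\theta=(U-u)/\pd_zu$. Thus \eqref{mono} says that the data correspond to functions $\theta_0,\theta_1$ with values in $[C_0^{-1},C_0]$. In formulas written in the variable $s$, tangential derivatives are taken at fixed $s$, and those at fixed $z$ carry a bar:
\begin{equation}\label{chain}
\pd_z=\theta^{-1}\pd_s,\qquad \bar\pd=\pd-(\pd Z)\pd_z,\qquad \omega:=\pd_zu=Ue^{-s}/\theta .
\end{equation}
Set $a=U_t/U+(1+\zeta)XU$ and
\[
\cT\theta=\theta_t+\dv(uK\theta),\qquad J(\theta)=(1-\pd_s)\frac1\theta-a\theta .
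\]
Note that $u=\zeta U$ is now a known coefficient.

\begin{lemma}\label{equiv}
The triple $(u,ku,w)$ satisfies the first two lines of \eqref{pr} if and only if $w=Z_t+uXZ-J(\theta)$ and
\begin{equation}\label{law}
\cT\theta=\pd_sJ(\theta),\qquad J(\theta)|_{s=0}=0.
\end{equation}
\end{lemma}

\begin{proof}
Since $Xk=0$ and $p_y=kp_x$, the second momentum equation is $k$ times the first. Define $G$ by $w=Z_t+uXZ+\theta G$. By \eqref{chain} the material derivative is $\pd_t+uX+G\pd_s$. By (H2), the first momentum equation reads
\[
\zeta U_t+\zeta^2UXU+Ue^{-s}G-Ue^{-s}\theta^{-1}(\pd_s-1)\theta^{-1}=U_t+UXU,
\]
that is, $\theta G=-J(\theta)$. The divergence of the velocity, multiplied by $\theta$, is
\[
\theta\dv(uK)-u_sXZ+w_s=\cT\theta+\pd_s(\theta G).
\]
Finally, $w=\theta G$ at $s=0$.
\end{proof}

The data are prescribed over the set
\[
S=(\{0\}\times\overline D)\cup([0,T]\times\overline{\gamma_-}).
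\]
Compatibility means that \eqref{law} can be satisfied to finite order on $S$. Below, $C_b^j$ denotes functions with bounded continuous derivatives up to order $j$.

\begin{assumption}\label{comp}
There is $\theta^*\in C_b^{m+2}([0,T]\times\overline D\times[0,\infty))$ with $\inf\theta^*>0$, equal to $\theta_0$ at $t=0$ and to $\theta_1$ over $\gamma_-$, such that the errors
\[
f^*=\pd_sJ(\theta^*)-\cT\theta^*,\qquad g^*=J(\theta^*)|_{s=0}
\]
vanish over $S$ together with their tangential derivatives of order less than $m$.
\end{assumption}

\subsection{Solution of the transformed problem}

Extend $k$ to a compactly supported $C^{m+1}$ function on $\R^2$, and label each integral curve of $X$ by its ordinate $r$ at $x=0$. Then $(x,r)$ are global $C^{m+1}$ coordinates, and $X$ is the derivative in $x$ at fixed $r$.

\begin{lemma}\label{geom}
The set $\overline{\gamma_-}$ is a finite union of disjoint arcs $\Gamma=\{x=e(r),\ r\in\overline I\}$, with $I$ an open interval and $e$ continuous. The union $D_\Gamma$ of the chords that start on $\Gamma$ with $r\in I$ is open, and $D'$ is the disjoint union of the sets $D_\Gamma$.
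\end{lemma}

\begin{proof}
Along the oriented boundary, the derivative of $r$ has one strict sign on $\gamma_-$. By (H1), $\overline{\gamma_-}$ has finitely many components and $r$ is strictly monotone on each. This is the first claim.

Near a point of $\Gamma$ with $r\in I$, the boundary of $D$ coincides with $\Gamma$. Hence, if the segment from this point to $P\in D$ meets no other boundary point, the same holds by compactness for the segments from $\Gamma$ to points near $P$. So $D_\Gamma$ is open.

It remains to see that the starting point $(x_0,r_0)$ of any chord is in $\overline{\gamma_-}$. This is clear if $X$ is transversal to $\pd D$ there. Otherwise $\pd D$ is locally a graph $r=b(x)$, with $D$ below it, say. Then $b(x)>b(x_0)$ for $x$ slightly larger than $x_0$. So $b'>0$ at points arbitrarily close to $x_0$, and these are points of $\gamma_-$.
\end{proof}

We may therefore treat one arc at a time. Fix $\Gamma$, take $L>\max_{\overline D}|x|$, and set, in the coordinates $(t,x,r)$,
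\[
B=(-1,T_0)\times(-L,L)\times I,\qquad B^+=B\cap\{t>0,\ x>e(r)\}.
\]
Then $(0,T_0)\times D_\Gamma\subset B^+$. A function is \emph{supported in $B^+$} if it vanishes for almost every $(t,x,r)\notin B^+$. This will encode zero initial and inflow data. Functions on $[0,T]\times\overline D$ are extended first in $(x,y)$ and then in $t$, by fixed linear reflection operators that preserve $C^j$ for $j\le m+2$. For $U$ and $\theta^*$ we extend the logarithm. No constant in this subsection depends on $T_0\in(0,T]$.

Since $H^2(B)\subset C(\overline B)$ and $H^1(B)\subset L^4(B)$, the Leibniz rule gives
\begin{equation}\label{prod}
\|f\,\pd^\gamma g\|_{H^{j-|\gamma|}(B)}\le C\|f\|_{H^j(B)}\|g\|_{H^\mu(B)},\qquad |\gamma|\le j\le\mu,\quad \mu\ge2 .
\end{equation}
A \emph{weight} is a locally Lipschitz function $\rho(s)>0$ with $|\rho'|\le\kappa\rho$ for some constant $\kappa$. We use the Hilbert spaces
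\[
F^j_\rho=L^2(\R_+,\rho\,ds;H^j(B)),\qquad E^j_\rho=\{V:\ V,V_s\in F^j_\rho\}.
\]
Every linear problem in this paper has the form
\begin{equation}\label{model}
\begin{cases}
V_t+uXV+cV+dV_s=\pd_s(\alpha V_s+\beta V+g)+f,\\
\text{either}\quad(\alpha V_s+\beta V+g)|_{s=0}=0\quad\text{or}\quad V|_{s=0}=0,
\end{cases}
\end{equation}
where $u=\zeta U\ge0$, the coefficients are bounded, and $\alpha\ge\alpha_0>0$.

\begin{lemma}\label{uniq}
Fix $r$ and let $R=(0,T_0)\times(x_0,x_1)$. Let $V$ solve \eqref{model} in $R\times\R_+$ with $f=g=0$, and vanish at $t=0$ and at $x=x_0$. If $V\in H^1(R\times(0,\sigma))$ for all $\sigma$, and $\rho^{1/2}V\in L^2$ for some weight $\rho$, then $V=0$.
\end{lemma}

\begin{proof}
Multiply by $\chi^2V$, where $\chi=\rho^{1/2}\min\{1,(\sigma-s)_+\}$, and integrate. There is no boundary term at $s=0$, and the one at $x=x_1$ is non-negative. After absorbing the terms that contain $V_s$, we get
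\[
\iint\chi^2V^2(t)\,dx\,ds\le C\int_0^t\!\!\iint(\chi^2+\chi'^2)V^2\,dx\,ds\,dt'.
\]
Let $\sigma\to\infty$ and use Gronwall's inequality.
\end{proof}

The next result is proved in Section \ref{s-lin}.

\begin{prop}\label{lin}
Let $1\le j\le m$. Suppose that, uniformly in $s$, $\alpha$ is bounded in $H^m(B)$ and $\beta,c,d$ are bounded in $H^{\max(j,2)}(B)$. If $f,g\in F^j_\rho$ are supported in $B^+$, then \eqref{model} has a unique solution $V\in E^j_\rho$ supported in $B^+$, and
\[
\|V\|_{E^j_\rho}\le C\big(\|f\|_{F^j_\rho}+\|g\|_{F^j_\rho}\big).
\]
The constant is independent of $T_0$, and depends on $\rho$ only through $\kappa$.
\end{prop}

As $\theta$ does not decay in $s$, we use all the weights $\rho_\sigma=e^{-|s-\sigma|}$ at once. Let $\F$ and $\E$ be the Banach spaces with norms
\[
\|f\|_\F=\sup_{\sigma\ge0}\|f\|_{F^m_{\rho_\sigma}},\qquad \|V\|_\E=\sup_{\sigma\ge0}\|V\|_{E^m_{\rho_\sigma}}.
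\]
The Sobolev inequality on the intervals $(\sigma,\sigma+1)$ gives $\E\subset C_b([0,\infty);H^m(B))$. By \eqref{prod}, $\E$ is therefore an algebra: $\|V_1V_2\|_\E\le C\|V_1\|_\E\|V_2\|_\E$. The weights $\rho_\sigma$ all define the same spaces and have $\kappa=1$. So Proposition \ref{lin} with $j=m$ also holds for the pair $\E,\F$.

\begin{theorem}\label{exist}
For small $T_0$ there is $\theta>0$ on $B\times[0,\infty)$ which equals $\theta^*$ outside $B^+$, solves \eqref{law} over $(0,T_0)\times D_\Gamma$, and satisfies
\begin{equation}\label{reg}
\theta,\ \theta^{-1}\in\E,\qquad \theta_s,\ \theta_{ss}\in C_b([0,\infty);H^{m-1}(B)).
\end{equation}
\end{theorem}

\begin{proof}
\underline{Step 1.} The errors are small.

Extend $f^*$ and $g^*$, regarding $g^*$ as constant in $s$. Extension in $(x,y)$ commutes with $\pd_t$. So the tangential derivatives of order less than $m$ vanish on the whole plane $t=0$ as well as on $[0,T]\times\Gamma$, hence on the boundary of $B^+$ in $B$. Let $f,g$ be the products of these extensions with the indicator function of $B^+$. A Lipschitz function that vanishes on that boundary stays Lipschitz under this truncation, and its gradient is truncated in the same way. Thus $f,g$ are bounded in $W^{m,\infty}(B)$ uniformly in $s$. Since $|B^+|\le CT_0$,
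\[
\|f\|_\F+\|g\|_\F\le CT_0^{1/2}.
\]

\underline{Step 2.} Contraction.

The linearized flux is
\begin{equation}\label{Jprime}
J'(\theta)V=(\pd_s-1)(\theta^{-2}V)-aV=\alpha V_s+\beta V,
\end{equation}
with $\alpha=\theta^{-2}$ and $\beta=\alpha_s-\alpha-a$. For small $V\in\E$, the geometric series for $1/(\theta^*+V)$ converges in $\E$, and
\[
N(V):=J(\theta^*+V)-J(\theta^*)-J'(\theta^*)V=(1-\pd_s)\sum_{i\ge2}\frac{(-V)^i}{(\theta^*)^{i+1}}.
\]
Hence $N(0)=0$ and $\|N(V_1)-N(V_2)\|_\F\le C\delta\|V_1-V_2\|_\E$ on a small ball $\|V\|_\E\le\delta$. Given $V$ in this ball and supported in $B^+$, use Proposition \ref{lin} to solve
\[
\cT\widehat V=\pd_s\big(J'(\theta^*)\widehat V+N(V)+g\big)+f
\]
with zero flux at $s=0$. The map $V\mapsto\widehat V$ has Lipschitz constant at most $C\delta$, and $\|\widehat V\|_\E\le C(\delta^2+T_0^{1/2})$. Choosing $\delta$ and then $T_0$ small, we obtain a fixed point $V$, with $\theta=\theta^*+V>0$ and $\theta^{\pm1}\in\E$. Over $(0,T_0)\times D_\Gamma$ we have $f=f^*$ and $g=g^*$, so that $\theta$ solves \eqref{law} there.

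\underline{Step 3.} Regularity in $s$.

On all of $B$ we have $J(\theta)\in\F$ and
\[
\pd_sJ(\theta)=\pd_sJ(\theta^*)+\cT V-f\in C_b([0,\infty);H^{m-1}(B)).
\]
So $J(\theta)$ lies in the latter space too. This space is an algebra, and the identity $\theta_s=\theta^2(J(\theta)+a\theta)-\theta$ and its $s$-derivative give \eqref{reg}.
\end{proof}

\subsection{Return to the Prandtl equations}

\begin{proof}[Proof of Theorem \ref{main}(1)]
\underline{Step 1.} Existence.

Apply Theorem \ref{exist} to each of the finitely many arcs, with a common $T_0$. Since $m\ge3$, the functions $\theta^{\pm1},\pd\theta,\theta_s,\theta_{ss}$ are bounded and continuous on $\overline B\times[0,\infty)$. Lemma \ref{equiv} gives a solution $(u,ku,w)$ in $Q_{T_0}$, which takes the data because $\theta=\theta^*$ over $S$. It is classical by \eqref{chain} and the divergence condition, since the factor $\pd Z=O(s)$ always comes with $e^{-s}$. The bounds on $\pd_zu$ are those on $\theta^{\pm1}$.

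\underline{Step 2.} Uniqueness.

Let $(\tilde u,\tilde v,\tilde w)$ be another classical solution, equal to ours up to a time $t_1\ge0$. It suffices to show that they agree a little longer. The derivatives $\pd_t\tilde u$ and $\pd_t\pd_z\tilde u$ are bounded. So, up to some time $t_2>t_1$, the function $\tilde\omega=\pd_z\tilde u$ has a positive lower bound for $z\le1$, and $\tilde u\ge0$ everywhere.

We work for $t\le t_2$ on chords starting from $\gamma_-$; their union is dense in $D'$. There $\widetilde P=\pd_t+\tilde uX+\tilde w\pd_z-\pd_z^2$ obeys the maximum principle: if $F$ and $c$ are bounded, $(\widetilde P+c)F\ge0$, and $F\ge0$ at $t=0$, at $z=0$ and at the start of the chord, then $F\ge0$. Indeed, $|\tilde w|\le Cz$, so for large $\lambda$ the function $e^{-\lambda t}F+\epsilon(1+z)$ is a supersolution of $\widetilde P+c+\lambda$. As $\tilde u\ge0$, it has no negative minimum over any initial part of the chord.

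The cross flow $\phi=\tilde v-k\tilde u$ has zero data and solves $(\widetilde P+\phi_y+k_y\tilde u)\phi=0$. Hence $\phi=0$. It follows that $F=U-\tilde u$ and $\tilde\omega$ satisfy
\[
(\widetilde P+XU)F=0,\qquad(\widetilde P-k_y\tilde u)\tilde\omega=0 .
\]
Thus $F\ge0$. For large $\lambda$, the functions $e^{-\lambda t}F$ and $e^{\lambda t}F$ are then a subsolution and a supersolution of the second equation. By \eqref{mono} and the bounds at $z=0$, we get $C^{-1}F\le\tilde\omega\le CF$. Since $F_z=-\tilde\omega$, also $F>0$.

So $\tilde u$ comes from a solution $\tilde\theta$ of \eqref{law} that lies between positive constants. For $V=\tilde\theta-\theta$ we have $J(\tilde\theta)-J(\theta)=\tilde\theta^{-2}V_s+\beta V$, where $\beta$ is bounded because $\theta_s$ is. Lemma \ref{uniq} with $\rho=e^{-s}$ gives $V=0$ for $t\le t_2$.
\end{proof}

\section{Linear stability under three-dimensional perturbations}\label{s-stab}

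Let $(u,ku,w)$ be the solution just constructed. In the physical variables put $P=\pd_t+uX+w\pd_z-\pd_z^2$ and, for $\dot\bu=(\dot u,\dot v)$,
\[
\cL\dot\bu=P\dot\bu+(\dot\bu\cdot\nabla+\dot w\pd_z)(uK),\qquad \dot w=-\int_0^z\dv\dot\bu\,dz'.
\]
The linearized problem is
\begin{equation}\label{lp}
\cL\dot\bu=0,\qquad \dot\bu|_{z=0}=0,\qquad\dot\bu|_{t=0}=\dot\bu_0,\qquad\dot\bu|_{\gamma_-}=\dot\bu_1 .
\end{equation}
We seek solutions with $\dot\bu,\pd_z\dot\bu\in H^1(Q_{T_0})$, which includes decay as $z\to\infty$.

As in Assumption \ref{comp}, smoothness and compatibility are expressed through an extension $\bu^*$ of the data. By \eqref{cro}, \eqref{chain} and Lemma \ref{equiv}, the function $\cL\bu^*$, written in the variable $s$, is an explicit expression $R[\theta]$ in $\theta$. Since $\theta-\theta^*\in\E$ is supported in $B^+$, the traces over $S$ of its tangential derivatives of order at most $m-2$ can be computed with $\theta^*$ in place of $\theta$.

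\begin{assumption}\label{pert}
The data $\dot\bu_0,\dot\bu_1$ are the traces of a $C^{n+3}$ field $\bu^*$ on $[0,T_0]\times\overline D\times[0,\infty)$, with $\bu^*|_{z=0}=0$ and
\[
M:=\sum_{|\gamma|+i\le n+3}\sup\,\ang z^{l+2n+3}|\pd^\gamma\pd_z^i\bu^*|<\infty,
\]
such that $R[\theta^*]$ and its tangential derivatives of order at most $n$ vanish over $S$.
\end{assumption}

The linearized system splits into two problems of the form \eqref{model}.

\begin{lemma}\label{split}
Let $\dot\bu$ and $\pd_z\dot\bu$ be in $H^1$ for bounded $z$, with $\dot\bu|_{z=0}=0$. Put
\[
\phi=\dot v-k\dot u,\qquad\psi=\dot u/\omega,\qquad h=\psi_s .
\]
Then $\cL\dot\bu=(f_1,f_2)$ if and only if, in the variable $s$,
\begin{gather}
\phi_t+uX\phi+k_yu\phi+(a-\theta^{-2})\phi_s-\theta^{-2}\phi_{ss}=f_2-kf_1,\label{eqphi}\\
\cT h=\pd_s\big(J'(\theta)h+g\big)+(\theta\phi)_y,\qquad\big(J'(\theta)h+g\big)|_{s=0}=0,\label{eqh}
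\end{gather}
where $g=(f_1-\zeta U_y\phi)/\omega$.
\end{lemma}

\begin{proof}
By \eqref{reg}, $\theta_{ss}$ is bounded and $\pd\theta_s\in L^2_{\rm loc}([0,\infty);L^\infty(B))$. So $\psi$ and $h$ are in $H^1$ for bounded $s$, which justifies the computations below.

We begin in the physical variables. The second equation minus $k$ times the first is $(P+k_yu)\phi=f_2-kf_1$, and this is \eqref{eqphi}. Since $P\omega=k_yu\omega$ and $w_z=-(X+k_y)u$, the first equation divided by $\omega$ is
\[
(\pd_t+uX+w\pd_z-w_z)\psi+\dot w=\Psi,\qquad
\Psi:=\psi_{zz}+2\frac{\omega_z}{\omega}\psi_z+\frac{f_1-u_y\phi}{\omega}.
\]
The left side vanishes at $z=0$. Using $\dot w_z=-(X+k_y)(\omega\psi)-\phi_y$ to compute its $z$-derivative, we find that this equation is equivalent to
\[
(\pd_t+uX+w\pd_z)\psi_z=\Psi_z+\phi_y,\qquad\Psi|_{z=0}=0 .
\]
Now multiply by $\theta$ and pass to the variable $s$. By \eqref{law}, the left side becomes $\cT h-\pd_s(J(\theta)\psi_z)$. From \eqref{chain} and $h=\theta\psi_z$ we have
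\begin{gather*}
J(\theta)\psi_z+\psi_{zz}+2\frac{\omega_z}{\omega}\psi_z=J'(\theta)h,\qquad
\bar\pd_yu=\zeta U_y-\omega Z_y,\\
\theta\,\bar\pd_y\phi+\pd_s(Z_y\phi)=(\theta\phi)_y .
\end{gather*}
These identities give \eqref{eqh}, since $J(\theta)$ and $Z_y$ vanish at $s=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
Equation \eqref{eqphi} is \eqref{model} with the Dirichlet condition, $\alpha=\theta^{-2}$, $\beta=0$ and $d=a-\alpha+\alpha_s$. By \eqref{Jprime}, problem \eqref{eqh} is \eqref{model} with the flux condition. For zero data, Lemma \ref{uniq} on almost every chord gives first $\phi=0$ and then, with $\rho=e^{-2s}$, $h=0$. This proves uniqueness. For existence we fix an arc $\Gamma$ and take $\rho=\ang s^{2(l+n)}$.

\underline{Step 1.} Reduction to zero data.

Extend $\bu^*$ to $B\times[0,\infty)$. The height $Z$ is comparable to $s$. By \eqref{reg}, $\pd Z$ and $w$ are $O(\ang s)$ in $H^{m-1}(B)$, while $\omega$ is $O(e^{-s})$ there. The chain rule and \eqref{prod} give
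\[
\|R[\theta](s)\|_{H^{n+1}(B)}+\|R[\theta^*](s)\|_{C^{n+1}}\le CM\ang s^{-l-n-1}.
\]
The difference $R[\theta]-R[\theta^*]$ is supported in $B^+$. Add to it the function obtained by extending $R[\theta^*]$ from $[0,T_0]\times\overline D$ and truncating, as in Step 1 of Theorem \ref{exist}. The sum $\bff$ is supported in $B^+$, equals $\cL\bu^*$ over $(0,T_0)\times D_\Gamma$, and satisfies $\|\bff\|_{F^{n+1}_\rho}\le CM$.

\underline{Step 2.} Solution of the two problems.

Take $(f_1,f_2)=-\bff$. By \eqref{reg}, Proposition \ref{lin} applies to \eqref{eqphi} with $j=n+1\le m-1$ and the weight $\rho$. It then applies to \eqref{eqh} with $j=n$ and the weight $e^{-2s}\rho$. Define
\[
\hat h=e^{-s}h,\qquad \hat\psi=e^{-s}\psi=\int_0^se^{s'-s}\hat h(s')\,ds',\qquad
\dot u=U\hat\psi/\theta,\qquad\dot v=k\dot u+\phi .
\]
The two estimates, and Young's convolution inequality for $\hat\psi$, give
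\begin{equation}\label{three}
\|\phi\|_{E^n_\rho}+\|\hat h\|_{E^n_\rho}+\|\hat\psi\|_{E^n_\rho}\le CM .
\end{equation}
By \eqref{eqphi} we also have $\phi_{ss}\in L^2$, so Lemma \ref{split} applies and $\dot\bu+\bu^*$ solves \eqref{lp} over $D_\Gamma$. From now on $\dot\bu,\phi,\hat\psi,\hat h$ refer to this sum. They satisfy \eqref{eqphi}--\eqref{eqh} over $D_\Gamma$ with $f_1=f_2=0$. Estimate \eqref{three} persists, because the contribution of $\bu^*$ is bounded as in Step 1.

\underline{Step 3.} Estimates in the physical variables.

Consider products of tangential derivatives, of order zero or more, of the background functions
\[
e^{-s},\quad k,\quad \pd k,\quad U^{\pm1},\quad \pd U,\quad\theta^{\pm1},\quad\theta_s,\quad\pd Z
\]
and of the unknowns $\hat\psi,\phi,\hat h,\phi_s,\hat h_s$. Define the degree of a product by counting $2$ for each tangential derivative applied to these functions, and $1$ for each factor coming from $\theta_s,\pd Z,\phi_s$ or $\hat h_s$.

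Over $D_\Gamma$, equations \eqref{law}, \eqref{eqphi} and \eqref{eqh} express $\theta_{ss}$, $\phi_{ss}$ and $\hat h_{ss}$ as sums of products of degree at most $2$ that do not contain $Z$. Moreover $\pd_s\pd Z=\pd\theta$ and $\hat\psi_s=\hat h-\hat\psi$. By \eqref{chain}, $\pd_z$ therefore raises the degree by at most $1$, and $\bar\pd$ by at most $2$. Only $\bar\pd$ creates a new factor $\pd Z$, and it creates at most one.

Consequently, for $2|\gamma|+i\le2n+1$, the derivative $\bar\pd^\gamma\pd_z^i\dot\bu$ is a sum of products that are linear in the unknowns, with at most $n$ tangential derivatives in all and at most $n$ factors coming from $\pd Z$. In $H^{m-1}(B)$, the function $\pd Z$ is $O(\ang s)$ and the other background functions are bounded. By repeated use of \eqref{prod}, the $L^2(B)$ norm of each product is at most $C\ang s^n$ times the $H^n(B)$ norm of its unknown. Since $dz=\theta\,ds$, \eqref{three} gives
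\[
\|\ang z^l\bar\pd^\gamma\pd_z^i\dot\bu\|_{L^2(Q_{T_0})}\le CM,\qquad 2|\gamma|+i\le2n+1,
\]
after summing over the arcs. Hence $\dot\bu,\pd_z\dot\bu\in H^1$, and $\dot u,\dot v$ satisfy \eqref{stab}. The bound for $\dot w=-\int_0^z\dv\dot\bu\,dz'$ follows from the Cauchy--Schwarz inequality, as $l>1/2$, and from the Sobolev inequality in $z$.
\end{proof}

\section{The linear problem and the approximate solution}\label{s-con}

\subsection{Solution of the linear problem}\label{s-lin}

\begin{proof}[Proof of Proposition \ref{lin}]
Uniqueness follows from Lemma \ref{uniq} for almost every $r$. For existence, multiplying $V,f,g$ by $e^{-\lambda t}$, we may replace $c$ by $c+\lambda$ with a large constant $\lambda$.

\underline{Step 1.} An adapted scalar product.

Let $\mathcal H$ be the closed subspace of $H^j(B)$ of functions supported in $B^+$. By \eqref{prod}, multiplication by $\alpha,\beta,c$ or $d$ is bounded on $\mathcal H$, uniformly in $s$. With derivatives taken in $(t,x,r)$, set
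\[
(\varphi_1,\varphi_2)=\sum_{|\gamma|\le j}\delta^{2|\gamma|}\int_B\pd^\gamma\varphi_1\,\pd^\gamma\varphi_2,\qquad|\varphi|^2=(\varphi,\varphi).
\]
Applying \eqref{prod} to $\pd\alpha\in H^{m-1}(B)$ gives $\|[\pd^\gamma,\alpha]\varphi\|_{L^2}\le C\|\varphi\|_{H^{|\gamma|-1}}$ for $1\le|\gamma|\le j$. So we can fix $\delta\in(0,1)$ such that
\begin{equation}\label{pos1}
(\alpha\varphi,\varphi)\ge(\alpha_0-C\delta)|\varphi|^2\ge\tfrac12\alpha_0|\varphi|^2 .
\end{equation}

\underline{Step 2.} A backward difference for the transport term.

Extend the elements of $\mathcal H$ by zero to $t\le-1$ and to $x\le-L$. For each $s$ and small $\epsilon>0$, put
\[
(S_\epsilon\varphi)(t,x,r)=\varphi\big(t-\epsilon,\ x-\epsilon u(t,x,r,s),\ r\big),\qquad\Lambda_\epsilon=\epsilon^{-1}(1-S_\epsilon).
\]
Since $u\ge0$, a point outside $B^+$ is moved to a point outside $B^+$. So $S_\epsilon$ maps $\mathcal H$ into itself. The change of variables is within $C\epsilon$ of the identity in $C^m$. Hence $|S_\epsilon\varphi|\le(1+C\epsilon)|\varphi|$ by the chain rule, and
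\begin{equation}\label{pos2}
(\Lambda_\epsilon\varphi,\varphi)\ge-C|\varphi|^2
\end{equation}
uniformly in $\epsilon$ and $s$.

\underline{Step 3.} The Lax--Milgram lemma.

Let $\mathcal V$ consist of the elements of $E^j_\rho$ supported in $B^+$, with $V|_{s=0}=0$ in the Dirichlet case. The bilinear form
\[
\mathfrak a_\epsilon(V,\Phi)=\int_0^\infty\Big[\big(\Lambda_\epsilon V+(c+\lambda)V+dV_s,\ \rho\Phi\big)+\big(\alpha V_s+\beta V,\ (\rho\Phi)_s\big)\Big]ds
\]
is bounded on $\mathcal V$ for each $\epsilon$. By \eqref{pos1}, \eqref{pos2} and $|\rho'|\le\kappa\rho$,
\begin{align*}
\mathfrak a_\epsilon(V,V)&\ge\int_0^\infty\Big[\tfrac12\alpha_0|V_s|^2-C|V||V_s|+(\lambda-C)|V|^2\Big]\rho\,ds\\
&\ge\tfrac14\alpha_0\int_0^\infty\big(|V_s|^2+|V|^2\big)\rho\,ds
\end{align*}
for a large $\lambda$ independent of $\epsilon$ and $T_0$. So there is $V^\epsilon\in\mathcal V$ with
\[
\mathfrak a_\epsilon(V^\epsilon,\Phi)=\int_0^\infty\big[(f,\rho\Phi)-(g,(\rho\Phi)_s)\big]ds\qquad\text{for all }\Phi\in\mathcal V,
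\]
and it satisfies the required estimate uniformly in $\epsilon$.

Take $\rho\Phi=\chi(s)\varphi$ with $\varphi\in\mathcal H$ and $\chi\in C_c^1([0,\infty))$, where $\chi(0)=0$ in the Dirichlet case. We see that
\[
\int_0^\infty\Big[\big(\Lambda_\epsilon V^\epsilon+(c+\lambda)V^\epsilon+dV^\epsilon_s-f\big)\chi+\big(\alpha V^\epsilon_s+\beta V^\epsilon+g\big)\chi'\Big]ds
\]
belongs to $\mathcal H$ and is orthogonal to $\mathcal H$. It is therefore zero as a function on $B$.

Let $V$ be a weak limit in $\mathcal V$ of a sequence $V^\epsilon$ with $\epsilon\to0$. For $\varphi\in C_c^\infty(B)$, the $L^2$ adjoint $\Lambda_\epsilon^*\varphi$ converges uniformly to $-\varphi_t-X(u\varphi)$. Hence the last identity passes to the limit in distributions on $B$, with $V_t+uXV$ in place of $\Lambda_\epsilon V^\epsilon$. This is \eqref{model}, including the flux condition when $\chi(0)$ is free.
\end{proof}

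\subsection{Construction of the approximate solution}\label{s-app}

The conditions in \cite[Assumption 2.1]{LWY} concern $W=\pd_zu/U=(1-\zeta)/\theta$ as a function of $(t,x,y,\zeta)$, $0\le\zeta\le1$. Let $\nu$ be the signed distance to $\pd D$, positive outside $D$. Let $W_0^i$ and $W_1^j$ be the values of $\pd_t^iW$ at $t=0$ and of $\pd_\nu^jW$ over $\gamma_-$, computed from the data by differentiating the equation. Besides \eqref{mono} and $k,U,p\in C^{10}$, we need only the following part of those conditions, for $0\le i,j\le3$:
\begin{enumerate}
\item[(a)] $W_0^i$ and $W_1^j$ are $C^6$ on the respective closed faces of $S\times[0,1]$, and vanish at $\zeta=1$;
\item[(b)] $\pd_\nu^jW_0^i=\pd_t^iW_1^j$ on the common edge of the faces when $i+j\le5$;
\item[(c)] these values satisfy the wall condition $WW_\zeta|_{\zeta=0}=p_x/U$, differentiated up to twice in $t$ and in $\nu$ respectively.
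\end{enumerate}
The next lemma completes the proof of Theorem \ref{main}.

\begin{lemma}
These conditions imply Assumption \ref{comp} with $m=3$.
\end{lemma}

\begin{proof}
We use Whitney's extension theorem \cite{W}: continuous functions $q_\gamma$, $|\gamma|\le5$, on a compact set are the derivatives of one $C^5$ function if each $q_\gamma$ obeys Taylor's formula between points $A,A'$ of the set, with a remainder that is uniformly $o(|A-A'|^{5-|\gamma|})$.

By (a), the functions $q_0^i=W_0^i/(1-\zeta)$ and $q_1^j=W_1^j/(1-\zeta)$, $i,j\le3$, are $C^5$. Complete the two lists by
\[
q_1^j=\sum_{i\le5-j}\frac{t^i}{i!}\,\pd_\nu^jq_0^i\quad(j=4,5),\qquad
q_0^i=\sum_{j\le5-i}\frac{\nu^j}{j!}\,\pd_t^iq_1^j|_{t=0}\quad(i=4,5),
\]
extending the last two functions from a collar of $\overline{\gamma_-}$ to $\overline D$ with the same smoothness. Now $q_0^i\in C^{5-i}$ and $q_1^j\in C^{5-j}$. So each list, with its derivatives along the face, satisfies Whitney's condition on that face. By (b) and the construction, all derivatives of order at most $5$ agree on the edge. The faces meet at a right angle, so Whitney's condition holds on their union, by expanding through a point of the edge.

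We obtain $q\in C^5$ with $\pd_t^iq=q_0^i$ and $\pd_\nu^jq=q_1^j$ on the faces, where $q\ge C_0^{-1}$ by \eqref{mono}. Put $\theta^*=1/\chi(q)$, with $\chi$ smooth, positive, and equal to the identity on $[(2C_0)^{-1},\infty)$. Since $\pd_s=(1-\zeta)\pd_\zeta$, we have $\theta^*\in C^5_b$. The tangential derivatives of $f^*$ of order at most $2$ vanish over $S$ by the definition of $W_0^i$ and $W_1^j$. Those of $g^*$ vanish by (c), because the wall condition is $J(\theta)|_{s=0}=0$.
\end{proof}

\section{A discontinuity along a grazing chord}\label{s-ex}

We show that $D'$ cannot be replaced by $D$ in general. The two sides of a grazing chord receive their data from different parts of the boundary. This mechanism is known in kinetic theory, see \cite{Kim}.

Take $k=0$, $U=e^t$, $p=-xe^t$ and $T=1$. Then $a=1$, and $\theta\equiv1$ solves \eqref{law}. Let $D$ satisfy (H1) and coincide with $\{y<x^2\}$ near the origin. There $\gamma_-$ is the half $x>0$ of the parabola, and a grazing chord runs along the positive $x$-axis. Write $\mathcal E(\theta)=\theta_t+\zeta e^t\theta_x-\pd_sJ(\theta)$.

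Choose a smooth $\vartheta_0(t,s)\ge0$, supported in $\{t\ge0,\ 1\le s\le2\}$, with $\vartheta_0(t,\cdot)\not\equiv0$ for $t>0$. Since $\zeta e^t>0$ on this set, the equation $\mathcal E(1+\vartheta)=0$ determines a formal power series $\vartheta$ in $x$ with constant term $\vartheta_0$. By Borel's lemma, it is the Taylor series of a smooth function $\vartheta(t,x,s)\ge-1/2$, supported where $t\ge0$, $1\le s\le2$ and $|x|$ is small. Thus $\mathcal E(1+\vartheta)$ vanishes to infinite order at $x=0$. Prescribe $\theta_0=1$, $\theta_1=1+\vartheta$ on the parabola, and $\theta_1=1$ on the rest of $\gamma_-$.

These data are compatible to every order $m$. Indeed, put $\tau=y-x^2$ and
\[
\theta^*=1+\vartheta+\sum_{i=1}^mc_i(t,x,s)\tau^i .
\]
The coefficient of $\tau^{i-1}$ in $\mathcal E(\theta^*)$ is $-2ix\zeta e^tc_i$ plus an expression in $\vartheta,c_1,\dots,c_{i-1}$. By induction, this expression vanishes to infinite order at $x=0$. So it is cancelled by a smooth $c_i$ with the same property, supported in the set described above. Cutting off $\theta^*-1$ to small $|\tau|$ gives Assumption \ref{comp}. Since $\theta^*=1$ for $s\notin[1,2]$, the data also meet all the conditions of \cite{LWY} at $z=0$ and $z=\infty$.

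On the chords just below the $x$-axis the data equal $1$, so $\theta=1$ there by Lemma \ref{uniq}. The chords just above the positive $x$-axis lie in $D_\Gamma$, where $\Gamma$ is the arc that ends at the origin. On them $\theta$ is the restriction of a continuous function on $\overline B\times[0,\infty)$, which equals $1+\vartheta_0$ over the origin. Hence, for every $t\in(0,T_0]$ and all sufficiently small $x>0$, the limits of $\theta(t,x,y,\cdot)$ as $y\to0^+$ and $y\to0^-$ differ. By \eqref{cro}, so do those of $u$. By uniqueness in $D'$, problem \eqref{pr} has no classical solution over all of $D$ on any time interval.

\end{document}
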